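\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{A Short Proof of Bulk Universality\\ for the Deformed Laguerre Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Mathematics Subject Classification.} Primary 60B20; Secondary 15B52}

\begin{abstract}
Let $H_n=m^{-1}\Sigma_n^{1/2}AA^*\Sigma_n^{1/2}$, where $A$ is an $n\times m$ complex Gaussian
matrix and $\Sigma_n$ is an independent positive definite matrix whose eigenvalue distribution
converges in probability. T.~Shcherbina proved that the local statistics of $H_n$ in the bulk are
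given by the sine kernel. We give a short proof of this theorem, valid for any limit
$c\in(0,\infty)$ of $m/n$. It rests on one estimate of the correlation kernel, which is uniform
over all $\Sigma_n$ and is obtained by integrating along explicit contours.
\end{abstract}

\section{Introduction.}
At distances comparable with their mean spacing, the eigenvalues of a large Hermitian random
matrix are expected to obey laws that do not depend on the model. We first fix the form of this
universality statement that will be proved.

For a random matrix with eigenvalues $\lambda^{(n)}_1,\dots,\lambda^{(n)}_n$, let
$N_n=n^{-1}\sum_j\delta_{\lambda_j^{(n)}}$ be the normalized counting measure. The correlation
functions $R_k^{(n)}$ are determined by
\begin{equation}\label{R}
\E\sum_{j_1,\dots,j_k\ \mathrm{distinct}}f(\lambda^{(n)}_{j_1},\dots,\lambda^{(n)}_{j_k})
=\int f\,R_k^{(n)}\,d\lambda_1\dots d\lambda_k
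\end{equation}
for continuous $f$ of compact support, and $\rho_n=R_1^{(n)}/n$ is the density of states. Suppose
that $N_n$ tends to a non-random measure $N$. A point $\lambda_0$ belongs to $\mathrm{bulk}\,N$ if
the density of $N$ is bounded below by a positive constant near $\lambda_0$. Put
$S(x)=\sin(\pi x)/(\pi x)$. Universality at $\lambda_0$ consists of two assertions.

(i) For every $k$, uniformly on compact sets of $(\xi_1,\dots,\xi_k)\in\mathbb R^k$,
\begin{equation}\label{Un}
\frac{1}{(n\rho_n(\lambda_0))^k}R_k^{(n)}\Big(\lambda_0+\frac{\xi_1}{n\rho_n(\lambda_0)},\dots,
\lambda_0+\frac{\xi_k}{n\rho_n(\lambda_0)}\Big)\to\det\{S(\xi_i-\xi_j)\}_{i,j=1}^k .
\end{equation}

(ii) If $S_{a,b}$ is the operator in $L_2[a,b]$ with the kernel $S(\xi-\eta)$, then
\begin{equation}\label{gp}
\mathbf P\Big\{\text{no eigenvalue lies in }
\Big[\lambda_0+\frac a{n\rho_n(\lambda_0)},\lambda_0+\frac b{n\rho_n(\lambda_0)}\Big]\Big\}
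\to\det(1-S_{a,b}).
\end{equation}

Our subject is the deformed Laguerre ensemble
\begin{equation}\label{H}
H_n=\frac1m\Sigma_n^{1/2}AA^*\Sigma_n^{1/2},\qquad \frac mn\to c .
\end{equation}
Here $A$ is an $n\times m$ matrix whose entries have independent $\mathcal N(0,1/2)$ real and
imaginary parts, and $\Sigma_n$ is a positive definite matrix, possibly random, independent of
$A$. We write $1/\tau_1,\dots,1/\tau_n$ for the eigenvalues of $\Sigma_n$ and $N_n^{(0)}$ for their
normalized counting measure.

By the theorem of Marchenko and Pastur \cite{MP}, $N_n$ has a non-random limit $N$ when
$N_n^{(0)}$ has one. The local regime of (\ref{H}) was treated by Nagao and Wadati \cite{NW} for
$\Sigma_n=I$, and by Mo \cite{Mo} for $\Sigma_n$ with two distinct eigenvalues. For the edges of
the spectrum see \cite{BBP,On,HHN}. Bulk universality for general $\Sigma_n$ is due to
T.~Shcherbina \cite{Sh}. We give a new proof of her theorem, in the following form.

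\begin{theorem}\label{thm}
Let $0<c<\infty$. Suppose that there is a non-random measure $N^{(0)}$ such that
\begin{equation}\label{hyp}
N_n^{(0)}(\Delta)\to N^{(0)}(\Delta)\quad\text{in probability, for every bounded interval }\Delta .
\end{equation}
Then (\ref{Un}) and (\ref{gp}) hold at every $\lambda_0\in\mathrm{bulk}\,N$.
\end{theorem}

In \cite{Sh} the support of $N^{(0)}$ is also assumed to be bounded. The statement there reads
$c<1$, while the abstract and the proof concern $c>1$. Both cases are covered here.

As in \cite{Sh}, we write the correlation kernel as a double contour integral, take a circle
through the saddle point as one contour, and obtain the sine kernel as a residue. The second
contour of \cite{Sh} is the curve traced by the saddle point as the spectral parameter varies.
That curve depends on all the $\tau_j$. Most of the work in \cite{Sh} goes into controlling its
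length, its distance from the circle and the growth of the phase along it. We replace it by an
elementary curve determined by the saddle point alone. This gives an error bound that is the same
for every $\Sigma_n$ (Proposition~\ref{p:est}), so there is no exceptional set of $\Sigma_n$ to
treat, and no local analysis at the saddle point is needed.

The idea of contours that depend only on the saddle point is due to Johansson
\cite[Section 2.3]{Jo}. For the deformed GUE he used a line and a hyperbola to approximate the
kernel when the saddle point is not real, with an error depending on the deformation. What we add
is the curve suited to the Laguerre case, the inclusion of real saddle points, and the resulting
uniformity. The curve is read off from a factorization of the derivative of the phase
(Lemma~\ref{l:fact}). This is an elementary rational instance of the factorization of generalized
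Nevanlinna functions \cite{DLLS}, and we prove it directly.

Section 2 derives the formula for the kernel. Section 3 proves Theorem~\ref{thm} with the help of
three lemmas, whose proofs are collected in Section 3.1. The letter $C$ stands for positive
constants that may change from line to line.

\section{The formula for the kernel.}
The following formula is a variant of those in \cite{BBP} (for $m\ge n$) and \cite{On} (for
$m<n$). We include a derivation, which follows Borodin and P\'ech\'e \cite{BP}.

\begin{proposition}\label{p:ker}
Let $P(u)=\prod_{j=1}^n(u-\tau_j)$. On $(0,\infty)^k$ the correlation functions of (\ref{H}) are
\begin{equation}\label{Det}
R_k^{(n)}(\lambda_1,\dots,\lambda_k)=\E\det\{K_n(\lambda_i,\lambda_j)\}_{i,j=1}^k,
\end{equation}
where the expectation is over $\Sigma_n$ and
\begin{equation}\label{K}
K_n(\lambda,\mu)=\frac m{(2\pi i)^2}\oint_\omega du\oint_L dt\;
e^{m(\lambda u-\mu t)}\,\frac{t^m}{u^m}\,\frac{P(u)-P(t)}{(u-t)P(t)} .
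\end{equation}
The contour $\omega$ has index one about $0$, and $L$ has index one about each $\tau_j$. The two
contours may cross, since there is no pole at $u=t$.
\end{proposition}

\begin{proof}
By conditioning and the unitary invariance of $A$, we may take $\Sigma_n$ non-random and
diagonal. Let $p=\max(m,n)$, and let $\tau_1,\dots,\tau_p,\sigma_1,\dots,\sigma_p$ be, for the
moment, arbitrary distinct positive numbers. Consider the complex $p\times p$ matrix $X$ with
density proportional to
\[
\exp\{-m\tr(\diag(\tau)XX^*)-m\tr(\diag(\sigma)X^*X)\}.
\]
Its entries are independent Gaussians with $\E|X_{jl}|^2=1/(m(\tau_j+\sigma_l))$. In the
coordinates $X=U\diag(\sqrt{x_l})V$, with $U,V$ unitary, the Lebesgue measure is proportional to
$\triangle(x)^2dx\,dU\,dV$, where $\triangle$ is the Vandermonde determinant. We apply to both $U$
and $V$ the Harish-Chandra/Itzykson--Zuber formula \cite[Appendix 5]{Me},
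\[
\int e^{\tr(\diag(d)U\diag(x)U^*)}dU=\mathrm{const}\cdot
\frac{\det\{e^{d_jx_l}\}}{\triangle(d)\triangle(x)} .
\]
It follows that the eigenvalues $x_l$ of $XX^*$ have density proportional to
$\det\{e^{-m\sigma_jx_l}\}\det\{e^{-m\tau_jx_l}\}$.

Recall that if $\int\phi_j\psi_l=\delta_{jl}$, then a probability density proportional to
$\det\{\phi_j(x_l)\}\det\{\psi_j(x_l)\}$ has determinantal correlation functions with the kernel
$\sum_j\phi_j(\lambda)\psi_j(\mu)$ \cite[Section 2]{Bo}. Put
$W(u)=\prod_{l=1}^p(u-\tau_l)/(u+\sigma_l)$ and define $c_{jl}$, $\phi_j$, $\psi_j$ by
\[
\frac{W(u)}{W'(\tau_j)(u-\tau_j)}=\sum_{l=1}^p\frac{c_{jl}}{u+\sigma_l},\qquad
\phi_j(x)=\sum_{l=1}^p c_{jl}e^{-m\sigma_lx},\qquad \psi_j(x)=me^{-m\tau_jx}.
\]
The first identity at $u=\tau_i$ says that $\int_0^\infty\phi_j\psi_i=\delta_{ij}$. In particular
$\{c_{jl}\}$ is invertible, and the kernel for $XX^*$ is
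\[
m\sum_{j,l}\Res_{u=-\sigma_l}\Res_{t=\tau_j}\frac{e^{m(\lambda u-\mu t)}\,W(u)}{(u-t)\,W(t)} .
\]

Now send the parameters $\tau_j$, $j>n$, and $\sigma_l$, $l>m$, to $+\infty$, one at a time. The
terms whose residue is taken at the departing parameter decay exponentially. In the other terms
the factor of $W(u)/W(t)$ containing it tends to $1$. What remains is (\ref{K}) with
$\prod_{l\le m}(t+\sigma_l)/(u+\sigma_l)$ in place of $t^m/u^m$ and with $\omega$ surrounding $0$
and all $-\sigma_l$, because subtracting $P(t)$ from $P(u)$ does not change the residues at
$t=\tau_j$. This integral is continuous in the parameters. So we may let
$\sigma_1,\dots,\sigma_m\to0$ and let $\tau_1,\dots,\tau_n$ tend to their prescribed values.

At each step $X$ converges in law and the kernel converges locally uniformly on $(0,\infty)^2$.
Hence (\ref{R}) passes to the limit for $f$ of compact support in $(0,\infty)^k$. The final $X$ is
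$m^{-1/2}\Sigma_n^{1/2}A$ bordered by zeros.
\end{proof}

\section{Proof of Theorem \ref{thm}.}
We first estimate $K_n$ for arbitrary non-random $\tau_1,\dots,\tau_n>0$. Fix $M\ge1$ and assume
that
\begin{equation}\label{M}
n\le Mm,\qquad m\ge4M^2,\qquad\lambda\ge1/M,\qquad|\xi|,|\eta|\le M .
\end{equation}
Up to the end of the proof of Proposition~\ref{p:est}, all constants depend on $M$ only. The phase
in (\ref{K}) is
\[
F(t)=\lambda t-\ln t+\frac1m\sum_{j=1}^n\ln(t-\tau_j),\qquad
F'(t)=\lambda-\frac1t+\frac1m\sum_{j=1}^n\frac1{t-\tau_j}.
\]
We use only $F'$, $\Re F$ and $e^{mF}$, so the branches of the logarithms play no role.

\begin{lemma}\label{l:fact}
The function $F'$ has a zero $z=re^{i\varphi_0}$, with $0<r\le2M^2$ and $0\le\varphi_0\le\pi$, such
that for $\Im t>0$
\begin{equation}\label{fact}
F'(t)=\frac{(t-z)(t-\bar z)}{t^2}\,G(t),\qquad \Im G(t)=-h(t)\,\Im t,\qquad h(t)>0 .
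\end{equation}
Moreover, $h(t)\ge\beta$ for $|t|=r$, where $\beta=\beta(M)>0$.
\end{lemma}

Write $z=x_n(\lambda)+iy_n(\lambda)$. By (\ref{fact}), $F'$ has no zero other than $z$ in the open
upper half-plane. Thus $y_n(\lambda)$ is the largest imaginary part of a root of the polynomial
$tP(t)F'(t)$, and it is a continuous function of the $\tau_j$.

\begin{proposition}\label{p:est}
Under (\ref{M}), for all $\tau_1,\dots,\tau_n>0$,
\begin{equation}\label{est}
\left|\frac1mK_n\Big(\lambda+\frac\xi m,\lambda+\frac\eta m\Big)
-e^{x_n(\lambda)(\xi-\eta)}\,\frac{\sin\big(y_n(\lambda)(\xi-\eta)\big)}{\pi(\xi-\eta)}\right|
\le Cm^{-1/8}.
\end{equation}
\end{proposition}

To choose the contours, put $t=re^w$. Then (\ref{fact}) becomes
\begin{equation}\label{dF}
\frac{d}{dw}F(re^w)=2r(\cosh w-\cos\varphi_0)\,G(t).
\end{equation}
Since $\Im G<0$, we know the sign of $d\,\Re F$ along any curve on which
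$(\cosh w-\cos\varphi_0)\,dw$ is purely imaginary. We therefore use the two branches of
$\Re(\sinh w-w\cos\varphi_0)=0$. The first is the circle $\omega=\{|u|=r\}$. The second, cut off
at $|t|=R:=20M^2$, is
\begin{equation}\label{Gamma}
\Gamma:\quad t(s)=re^{s+i\theta(s)},\qquad
\theta(s)=\arccos\Big(\frac{s}{\sinh s}\cos\varphi_0\Big),\qquad-\infty<s\le\ln\frac Rr .
\end{equation}
It runs from $0$ through $t(0)=z$ to a point $t_*$, and $\Im t(s)>0$ for $s\ne0$. We continue it by
the horizontal ray $\Lambda=\{t_*+v:v\ge0\}$.

\begin{lemma}\label{l:cont}
The following bounds hold.
\begin{itemize}
\item[(a)] On $\omega$:\quad
$\Re F(re^{i\varphi})\le\Re F(z)-\beta r^2(\cos\varphi-\cos\varphi_0)^2$.
\item[(b)] On $\Gamma$:\quad $\Re F(t)\ge\Re F(z)$ and $|dt|\le C\,d|t|$.
\item[(c)] On $\Lambda$:\quad $\Im t\ge R/2$ and $\Re F(t_*+v)\ge\Re F(z)+v/(2M)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:est}]
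Let $L$ come from $+\infty$ to $0$ along $\Lambda\cup\Gamma$ and return along the complex conjugate
path. It meets $\mathbb R$ only at $0$ and, if $z$ is real, at $z$. Its index is $1$ about all other
positive points, including the $\tau_j$, and $0$ about all other negative points. We may use this
$L$ in (\ref{K}): by (\ref{M}) we have $\lambda+\eta/m>0$, so the integrand decays exponentially as
$\Re t\to+\infty$.

The contours $L$ and $\omega$ meet only at $z$ and $\bar z$. Hence the index of $L$ about
$u=re^{i\varphi}$ is $1$ for $|\varphi|<\varphi_0$ and $0$ for $\varphi_0<|\varphi|\le\pi$. For
$u\ne z,\bar z$ write
\[
\frac{P(u)-P(t)}{(u-t)P(t)}=\frac1{t-u}+\frac{P(u)}{(u-t)P(t)}
\]
in (\ref{K}), and integrate the first term over $t$ by Cauchy's formula. This gives
\begin{equation}\label{split}
\frac1mK_n\Big(\lambda+\frac\xi m,\lambda+\frac\eta m\Big)
=\frac1{2\pi i}\int_{\bar z}^{z}e^{(\xi-\eta)u}du
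+\frac1{(2\pi i)^2}\oint_\omega du\int_Ldt\,\frac{e^{m(F(u)-F(t))+\xi u-\eta t}}{u-t}.
\end{equation}
The single integral is exactly the term subtracted in (\ref{est}). We bound the double integral
by the integral of the modulus, and by symmetry it suffices to consider $t\in\Lambda\cup\Gamma$.

On $\Lambda$ we have $|u-t|\ge R/2-r\ge1$. By Lemma~\ref{l:cont}(a),(c) and $m\ge4M^2$, this part
contributes at most
\[
C\int_0^\infty e^{Mv-mv/(2M)}dv\le C/m .
\]

Now let $t=\varrho e^{i\theta}\in\Gamma$ and $u=re^{i\varphi}$, so that $|e^{\xi u-\eta t}|\le C$.
Lemma~\ref{l:cont}(a),(b) and the inequality $e^{-v}\le v^{-1/8}$, $v>0$, give
\[
|e^{m(F(u)-F(t))}|\le(m\beta)^{-1/8}\,r^{-1/4}\,|\cos\varphi-\cos\varphi_0|^{-1/4}.
\]
The distance $|u-t|$ is at least $|\varrho-r|$ and at least $r|\sin(\varphi-\theta)|$, so
\[
|u-t|\ge|\varrho-r|^{3/4}\,r^{1/4}\,|\sin(\varphi-\theta)|^{1/4}.
\]
Since $|du|=r\,d\varphi$ and $|dt|\le C\,d\varrho$, the contribution of $\Gamma$ is at most
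\[
Cm^{-1/8}r^{1/2}\int_0^R\frac{d\varrho}{|\varrho-r|^{3/4}}\int_{-\pi}^{\pi}
\Big|\sin\frac{\varphi-\varphi_0}2\,\sin\frac{\varphi+\varphi_0}2\,\sin(\varphi-\theta)\Big|^{-1/4}
d\varphi .
\]
By H\"older's inequality with exponents $3,3,3$, the inner integral is bounded by an absolute
constant. As $r\le R=20M^2$, the whole expression is at most $Cm^{-1/8}$.
\end{proof}

We return to random $\Sigma_n$. The hypothesis (\ref{hyp}) enters only through the next lemma.

\begin{lemma}\label{l:lim}
Under the assumptions of Theorem \ref{thm} there is a continuous non-random function $y$ on
$(0,\infty)$ such that $y_n(\lambda)\to y(\lambda)$ in probability for every $\lambda>0$.
\end{lemma}

Take $\xi=\eta=0$ in (\ref{est}) and recall that $0\le y_n\le2M^2$. We get
\[
\rho_n(\lambda)=\frac m{\pi n}\,\E\,y_n(\lambda)+O(m^{-1/8})\to\frac c\pi\,y(\lambda),
\]
boundedly on compact subsets of $(0,\infty)$. Hence $cy/\pi$ is the density of $N$ on
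$(0,\infty)$. Let $\lambda_0\in\mathrm{bulk}\,N$. Then $\lambda_0>0$, because $N$ is carried by
$[0,\infty)$, and $y(\lambda_0)>0$, because $y$ is continuous. Therefore
\[
\gamma_n:=\frac m{n\rho_n(\lambda_0)}\to\frac\pi{y(\lambda_0)} .
\]
Define
\[
\widetilde K_n(\xi,\eta)=e^{-\gamma_nx_n(\lambda_0)(\xi-\eta)}\,\frac{\gamma_n}m\,
K_n\Big(\lambda_0+\frac{\gamma_n\xi}m,\lambda_0+\frac{\gamma_n\eta}m\Big).
\]
The exponential factor cancels in determinants. So, by (\ref{Det}), the left-hand side of
(\ref{Un}) is
\[
D_{n,k}(\xi_1,\dots,\xi_k)=\E\det\{\widetilde K_n(\xi_i,\xi_j)\}_{i,j=1}^k .
\]
Fix a compact interval $I$. Proposition~\ref{p:est}, with $M$ large enough, shows that for all
large $n$, all $\Sigma_n$ and all $\xi,\eta\in I$
\[
|\widetilde K_n(\xi,\eta)-S(\xi-\eta)|\le\varepsilon_n
:=\Big|\frac{\gamma_ny_n(\lambda_0)}\pi-1\Big|+Cm^{-1/8}.
\]
The variables $\varepsilon_n$ are bounded by a non-random constant and tend to $0$ in probability.
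Thus $\E\,\varepsilon_n\to0$ and $|\widetilde K_n|\le C$ on $I^2$. (In particular, (\ref{Det}) is the
continuous version of $R_k^{(n)}$ at the points considered.) Replacing the rows one at a time and
using Hadamard's inequality, we obtain on $I^k$
\begin{equation}\label{Had}
\big|D_{n,k}-\det\{S(\xi_i-\xi_j)\}_{i,j=1}^k\big|\le C^kk^{1+k/2}\,\E\,\varepsilon_n ,
\end{equation}
with $C$ independent of $k$ and $n$. This proves (\ref{Un}).

Finally take $I=[a,b]$. By inclusion--exclusion, the probability in (\ref{gp}) equals
$1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{I^k}D_{n,k}$. The same series with $\det\{S(\xi_i-\xi_j)\}$ in
place of $D_{n,k}$ is $\det(1-S_{a,b})$. By (\ref{Had}) the two differ by at most
\[
\E\,\varepsilon_n\sum_{k\ge1}\frac{C^k(b-a)^kk^{1+k/2}}{k!}\to0 .
\]
This proves (\ref{gp}) and completes the proof of Theorem~\ref{thm}. \qed

\subsection{Proofs of Lemmas \ref{l:fact}--\ref{l:lim}}

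\begin{proof}[Proof of Lemma \ref{l:fact}]
We claim that $F'$ has a zero $z$ such that either $\Im z>0$, or $z$ is real and $F''(z)\ge0$.
Otherwise all the zeros $z_k$ of the real rational function $F'$ are real with $F''(z_k)<0$, and
\[
\frac1{F'(t)}=\frac1\lambda+\sum_k\frac1{F''(z_k)(t-z_k)}
\]
has a non-negative derivative at $t=0$. This is impossible, since $1/F'(t)=-t+O(t^2)$.

Take such a $z$. It differs from the poles $0,\tau_1,\dots,\tau_n$ of $F'$. Define $G$ by the first
formula in (\ref{fact}). This rational function equals $\lambda$ at infinity, and its expansion in
partial fractions is
\[
G(t)=\lambda+\sum_{j=0}^n\frac{q_j}{t-\tau_j},\qquad
q_j=\frac{\tau_j^2}{m|z-\tau_j|^2}>0\quad(1\le j\le n).
\]
In the extra term, $\tau_0=z$ and $q_0=z^2F''(z)\ge0$ if $z$ is real. If $z$ is not real, we put
$\tau_0=r$ and $q_0=0$. Thus (\ref{fact}) holds with $h(t)=\sum_{j=0}^nq_j|t-\tau_j|^{-2}$.

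It remains to bound $r$ and $h$. From $G(t)=-t/r^2+O(t^2)$ as $t\to0$ we get
\begin{equation}\label{sums}
\sum_{j=0}^n\frac{q_j}{\tau_j}=\lambda,\qquad\sum_{j=0}^n\frac{q_j}{\tau_j^2}=\frac1{r^2}.
\end{equation}
The equation $F'(z)=0$, the Schwarz inequality and the second identity give
\[
\frac1M\le\lambda\le\frac1r+\sum_{j=1}^n\frac{\sqrt{q_j/m}}{\tau_j}\le\frac{1+\sqrt{n/m}}r ,
\]
so $r\le2M^2$. For $|t|=r$ we have $h(t)\ge B:=\sum_{j=0}^nq_j(r+|\tau_j|)^{-2}$. Note that
$(r+|\tau|)^2=4r|\tau|+(r-|\tau|)^2$, that $|\tau_0|=r$, and that
$\sqrt{q_j}\,|r-\tau_j|\le\tau_j/\sqrt m$ for $j\ge1$. Hence the first identity in (\ref{sums})
gives
\[
\frac1M\le\sum_{j=0}^n\frac{q_j}{|\tau_j|}
=4rB+\sum_{j=1}^n\frac{q_j(r-\tau_j)^2}{\tau_j(r+\tau_j)^2}
\le4rB+\sum_{j=1}^n\frac{\sqrt{q_j/m}}{r+\tau_j}\le8M^2B+\sqrt{MB}.
\]
Therefore $B\ge\beta(M)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cont}]
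(a) By symmetry and continuity it suffices to consider $0<\varphi<\pi$. Formula (\ref{dF}) with
$w=i\varphi$ gives
\[
\frac d{d\varphi}\Re F(re^{i\varphi})=2r^2h\,(\cos\varphi-\cos\varphi_0)\sin\varphi
=-r^2h\,\frac d{d\varphi}(\cos\varphi-\cos\varphi_0)^2,
\]
where $h=h(re^{i\varphi})\ge\beta$. The square increases as $\varphi$ moves away from $\varphi_0$,
so integration from $\varphi_0$ proves (a).

(b) Let $w=s+i\theta(s)$, $s\ne0$. Differentiating $\sinh s\cos\theta=s\cos\varphi_0$, we find
$\cosh s\cos\theta-\cos\varphi_0=\theta'\sinh s\sin\theta$. Consequently
\[
(\cosh w-\cos\varphi_0)\frac{dw}{ds}=(\theta'+i)(1+i\theta')\sinh s\sin\theta
=i(1+\theta'^2)\sinh s\sin\theta ,
\]
and (\ref{dF}) gives
\[
\frac d{ds}\Re F(t(s))=2r(1+\theta'^2)\,h(t)\,\Im t\,\sin\theta\,\sinh s .
\]
This has the sign of $s$, so the minimum of $\Re F$ on $\Gamma$ is attained at $z$. Next,
$|dt|=\sqrt{1+\theta'^2}\,d|t|$, and with $g(s)=s/\sinh s$ we have
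\[
\theta'^2=\frac{g'^2\cos^2\varphi_0}{1-g^2\cos^2\varphi_0}\le\frac{g'^2}{1-g^2}.
\]
The last function is continuous for $s\ne0$, tends to $1/3$ as $s\to0$, and tends to $0$ as
$s\to\pm\infty$. Hence it is bounded.

(c) At the end point of $\Gamma$ we have $s\ge\ln10$, so $|\cos\theta|\le g(\ln10)<1/2$ and
$\Im t_*\ge R/2=10M^2$. Therefore on $\Lambda$
\[
\Re F'(t)\ge\lambda-\frac{1+n/m}{\Im t}\ge\frac1M-\frac{1+M}{10M^2}\ge\frac1{2M}.
\]
Integrate this from $t_*$ and use (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lim}]
We use Hurwitz's theorem, as in \cite[Section 2.2]{Jo}. Regard $N_n^{(0)}$ and its image
$\nu_n=n^{-1}\sum_{j=1}^n\delta_{\tau_j}$ under $x\mapsto1/x$ as measures on the compact space
$[0,\infty]$. Continuous functions on this space are uniform limits of step functions. So
(\ref{hyp}) implies that $\nu_n$ converges weakly, in probability, to a non-random probability
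measure $\nu$ on $[0,\infty]$. Every subsequence has a further subsequence along which this
convergence is almost sure. It is thus enough to treat non-random $\nu_n\to\nu$ and to obtain a
limit $y$ depending only on $\nu$ and $c$.

Let $\lambda_n\to\lambda>0$, and let $F_n$ and $z_n$ be the phase and the zero of
Lemma~\ref{l:fact} for the parameter $\lambda_n$. In the open upper half-plane the functions $F_n'$
are locally bounded and converge pointwise, hence locally uniformly, to
\[
V(t)=\lambda-\frac1t+\frac1c\int\frac{\nu(d\tau)}{t-\tau}.
\]
This function is not identically zero, since it tends to $\lambda$ as $t\to i\infty$.

If $V$ has a zero $\zeta$ with $\Im\zeta>0$, then by Hurwitz's theorem $\zeta$ is a limit of zeros of
$F_n'$. These can only be the $z_n$. So $z_n\to\zeta$, the zero $\zeta$ is unique, and we set
$y(\lambda)=\Im\zeta$. If $V$ has no such zero, then the bounded sequence $z_n$ has no limit point
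in the open upper half-plane, and we set $y(\lambda)=0$. In both cases
\begin{equation}\label{cc}
y_n(\lambda_n)\to y(\lambda)\quad\text{whenever }\lambda_n\to\lambda .
\end{equation}
Constant sequences $\lambda_n$ give the asserted convergence. To prove continuity, let
$\mu_k\to\lambda$ and choose $n_1<n_2<\dots$ with $|y_{n_k}(\mu_k)-y(\mu_k)|<1/k$. Then (\ref{cc})
gives $y(\mu_k)\to y(\lambda)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{MP} V.~A. Marchenko, L.~A. Pastur, Distribution of eigenvalues for some sets of random
matrices. Math. USSR-Sb. 1 (1967), 457--483.

\bibitem{NW} T. Nagao, M. Wadati, Correlation functions of random matrix ensembles related to
classical orthogonal polynomials. J. Phys. Soc. Japan 61 (1992), 1910--1918.

\bibitem{Mo} M.~Y. Mo, Universality in complex Wishart ensembles: the 2 cut case,
arXiv:0809.3750; the 1 cut case, arXiv:0812.2863.

\bibitem{BBP} J. Baik, G. Ben Arous, S. P\'ech\'e, Phase transition of the largest eigenvalue for
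nonnull complex sample covariance matrices. Ann. Probab. 33 (2005), 1643--1697.

\bibitem{On} A. Onatski, The Tracy--Widom limit for the largest eigenvalues of singular complex
Wishart matrices. Ann. Appl. Probab. 18 (2008), 470--490.

\bibitem{HHN} W. Hachem, A. Hardy, J. Najim, Large complex correlated Wishart matrices:
fluctuations and asymptotic independence at the edges. Ann. Probab. 44 (2016), 2264--2348.

\bibitem{Sh} T. Shcherbina (Shcherbyna), On universality of bulk local regime of the deformed
Laguerre ensemble. arXiv:0911.2646 (2009).

\bibitem{Jo} K. Johansson, Universality for certain Hermitian Wigner matrices under weak moment
conditions. Ann. Inst. H. Poincar\'e Probab. Statist. 48 (2012), 47--79; arXiv:0910.4467.

\bibitem{DLLS} A. Dijksma, H. Langer, A. Luger, Yu. Shondin, A factorization result for
generalized Nevanlinna functions of the class $\mathcal N_\kappa$. Integral Equations Operator
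Theory 36 (2000), 121--125.

\bibitem{BP} A. Borodin, S. P\'ech\'e, Airy kernel with two sets of parameters in directed
percolation and random matrix theory. J. Stat. Phys. 132 (2008), 275--290; arXiv:0712.1086.

\bibitem{Me} M.~L. Mehta, {\em Random Matrices}, 2nd ed. Academic Press, 1991.

\bibitem{Bo} A. Borodin, Biorthogonal ensembles. Nuclear Phys. B 536 (1999), 704--732.
\end{thebibliography}
\end{document}
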